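# The energy gap of spin-1 quantum antiferromagnets with matrix-product-groundstates

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the energy gap $\Delta$ of the four-parameter class of spin-1 chains whose matrix-product-groundstate was found by Klümper, Schadschneider and Zittartz. At both critical ends of the class we prove $\Delta\,\xi^2\to|\alpha_3|$, where $\xi$ is the correlation length and $\alpha_3$ the bilinear transverse exchange. On a ring of $L$ sites the relative error is $O(1/\xi+1/L)$. Our lower bound holds on the whole class and also shows that the gap closes linearly at all three first-order boundaries.

&nbsp;

Haldane's prediction [1] of a unique groundstate, an energy gap and exponentially decaying correlations in integer-spin antiferromagnets was first confirmed rigorously for the valence-bond-solid (VBS) model [2]. For the spin-1 Heisenberg chain a proof of the gap has appeared only recently [3]. Klümper, Schadschneider and Zittartz [4] extended the VBS-model to a four-parameter class of anisotropic chains with an exact matrix-product-groundstate (MPG). Its correlation length $\xi$ diverges when the anisotropy parameter $a$ tends to $0$ or $\infty$. About the gap $\Delta$ the following is known:

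(a) It is positive [4–6]. Finite-size criteria [7,8] and the recent method of [9] give numerical lower bounds for given couplings.

(b) Frustration-free models obey $\Delta=O(\xi^{-2})$ [10], and their dynamical exponent satisfies $z\ge2$ [11]. These are bounds from above.

(c) Bartel, Schadschneider and Zittartz [12] derived upper bounds for this class from the single-mode approximation [13]. For one choice of the couplings they found that DMRG data approach these bounds as $a\to0$ and $a\to\infty$.

In this letter we prove the matching lower bound, which to our knowledge has been missing. It gives the exact critical amplitude of the gap for general couplings and shows that $z=2$.

We consider ${\cal H}=\sum_{j=1}^Lh_{j,j+1}$ on a ring with $L$ even. The class defined by eqs. (1), (8), (9) of [4] has the parameters $\alpha_0,\alpha_4>0$ and $\alpha_3,a\ne0$, where $\alpha_3$ is the coefficient of $S^x_jS^x_{j+1}+S^y_jS^y_{j+1}$. In the $S^z$ basis its interaction reads

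$$h=\alpha_0|\phi\rangle\langle\phi|+|\alpha_3|\sum_\pm|t_\pm\rangle\langle t_\pm|+2\alpha_4\sum_\pm|{\pm\pm}\rangle\langle{\pm\pm}| ,\tag{1}$$

with $|t_\pm\rangle=|{\pm}0\rangle+{\rm sign}(\alpha_3)|0{\pm}\rangle$ and $|\phi\rangle=a|00\rangle+|{+-}\rangle+|{-+}\rangle$. Rotating every second spin by $\pi$ about the $z$-axis reverses the signs of $\alpha_3$ and $a$. Multiplying all states $|\pm\rangle$ by $i$ reverses the sign of $a$ alone. We may therefore write $a$ for $|a|$ and take

$$|t_\pm\rangle=|{\pm}0\rangle-|0{\pm}\rangle,\qquad|\phi\rangle=a|00\rangle-|{+-}\rangle-|{-+}\rangle,\qquad N=\langle\phi|\phi\rangle=a^2+2 .$$

The three terms of (1) are multiples of mutually orthogonal projectors,

$$h=\lambda_0P^{(0)}+\lambda_1P^{(1)}+\lambda_2P^{(2)},\qquad\lambda_0=N\alpha_0,\quad\lambda_1=2|\alpha_3|,\quad\lambda_2=2\alpha_4 .$$

With the Pauli matrices $\tau^{x,y,z}$ and $\tau^\pm=(\tau^x\pm i\tau^y)/2$ we define

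$$g_j=|0\rangle_j+\sqrt a\,\big(\tau^+|+\rangle_j+\tau^-|-\rangle_j\big),\qquad\Phi_n(B)={\rm Trace}\,(B\,g_1\otimes\dots\otimes g_n).$$

The MPG is $\psi_0=\Phi_L(1)$. Its density of nonzero spins is $\rho=a/(1+a)$, and the larger of its two correlation lengths [4] is given by

$$\xi^{-1}=\ln(1+a)\quad(a\le2),\qquad\xi^{-1}=\ln\frac{a+1}{a-1}\quad(a\ge2).$$

Below, $C,c,L_0,\xi_0$ are positive numerical constants, independent of $L$ and of all couplings. The values of $C$ and $c$ may change from line to line. We put $\ell=\min(L,\xi)$, and $\eta=\xi^2/\ell$ for $a\le2$, $\eta=1$ for $a>2$. We shall prove that for all couplings and all even $L\ge L_0$ the gap $\Delta_L$ satisfies

$$(i)\qquad\frac1{\Delta_L}\le\frac{\xi^2}{|\alpha_3|}\Big(1+\frac C\ell\Big)+\frac{C\xi^2}{\ell\lambda_0}+\frac{C\eta}{\lambda_2},$$

$$(ii)\qquad\Delta_L\le\frac{|\alpha_3|}{\xi^2}\Big(1+\frac C\ell\Big)+\frac{C(\lambda_0+\lambda_2)}{\ell\xi^2},$$

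$$(iii)\qquad\limsup_{L\to\infty}\Delta_L\le4\min\{|\alpha_3|,\ a\alpha_0,\ \rho\alpha_4\}.$$

If the ratios $\lambda_0/\lambda_1$ and $\lambda_2/\lambda_1$ stay between fixed positive bounds, $(i)$ and $(ii)$ yield our main result

$$\Delta_L=\frac{|\alpha_3|}{\xi^2}\Big[1+O\Big(\frac1\xi+\frac1L\Big)\Big].\tag{2}$$

Thus $\Delta\simeq|\alpha_3|a^2$ for $a\to0$ and $\Delta\simeq4|\alpha_3|/a^2$ for $a\to\infty$, in whichever order the limits in $a$ and $L$ are taken.

For $(i)$ we first treat equal weights. Let $P_j$ be the sum of the three projectors on the bond $(j,j+1)$, and let $K=\sum_jP_j$ and $K^{(m)}=\sum_jP^{(m)}_j$. As in [5,7] we estimate $K^2$. We keep the products of distant projectors, in the spirit of the Bochner identities used for Markov chains [14].

We shall need the groundstates of an open chain of $n\ge2$ sites. Call the sequence of nonzero spins of a configuration its word. By (1), a groundstate amplitude depends only on the word and vanishes unless the word alternates. It also obeys $a\psi(..00..)=\psi(..{+-}..)+\psi(..{-+}..)$. This relation reduces each word of three or more letters to a shorter one and links the words $\emptyset$, $+-$, $-+$. Hence there are just four groundstates, namely $\Phi_n(1)$, $\Phi_n(\tau^z)$, $\Phi_n(\tau^\pm)$. They are orthogonal, with squared norms $e_n+4$, $e_n$, $o_n/2$, where

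$$e_n=p^n+q^n-2,\qquad o_n=p^n-q^n,\qquad p=1+a,\quad q=1-a .$$

Closing the ring excludes odd words and equates the amplitudes of $+-$ and $-+$, so that only $\psi_0$ remains.

Next we solve the three-site problem. Let $R$ exchange the sites 1 and 3, so that $P_2=RP_1R$, and consider $\Gamma=P_1RP_1$ on the range of $P_1$. It conserves the total $S^z=s$, and by spin-flip symmetry we may take $s\ge0$. For $s=3$ we have $\Gamma=1$. In the other sectors we write

$$\begin{aligned}
s=2:&\quad\chi=Z|{++}\rangle|0\rangle+X|t_+\rangle|+\rangle,&&\langle\chi|\Gamma|\chi\rangle=|X|^2-2{\rm Re}\,\bar ZX,\\
s=1:&\quad\chi=X|t_+\rangle|0\rangle+Y|\phi\rangle|+\rangle+Z|{++}\rangle|-\rangle,&&\langle\chi|\Gamma|\chi\rangle=|X|^2+|Y|^2+2{\rm Re}\,\bar Y(aX-Z),\\
s=0:&\quad\chi=X|t_+\rangle|-\rangle+Y|\phi\rangle|0\rangle+X'|t_-\rangle|+\rangle,&&\langle\chi|\Gamma|\chi\rangle=a^2|Y|^2+2{\rm Re}\,[\bar Y(X+X')+\bar XX'].
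\end{aligned}$$

In $\|\chi\|^2$ the coefficients $X,X'$ carry weight 2, $Y$ weight $N$, and $Z$ weight 1. With the coefficients in the order written, the eigenvectors are

| | eigenvalue $1$ | eigenvalue $-\frac12$ | third eigenvector | its eigenvalue |
|---|---|---|---|---|
| $s=2$ | $(1,-1)$ | $(2,1)$ | | |
| $s=1$ | $(a,1,-1)$ | $(-a/2,1,2)$ | $(N,-a,aN)$ | $1/N$ |
| $s=0$ | $(1,1,1)$ | $(1,0,-1)$ | $(N,-4,N)$ | $(a^2-2)/(2N)$ |

Every eigenvalue $\gamma$ is thus equal to 1 or satisfies $|\gamma|\le\frac12$.

Let $\{f\}$ be an orthonormal eigenbasis of $\Gamma$. Then $\{Rf\}$ is an orthonormal basis of the range of $P_2$. For any state $\psi$, with $x_f=\langle f|\psi\rangle$ and $y_f=\langle Rf|\psi\rangle$, we obtain $\langle P_1\psi|P_2\psi\rangle=\sum_f\gamma_f\bar x_fy_f$. Moreover $x_f=y_f$ if $\gamma_f=1$. It follows that

$${\rm Re}\,\langle P_1\psi|P_2\psi\rangle\ge-\tfrac12\|P_1\psi\|\,\|P_2\psi\|,\tag{3}$$

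$$\tfrac12(P_1+P_2)+P_1P_2+P_2P_1\ge W+RWR .\tag{4}$$

Here $W\ge0$ is supported on the range of $P_1$, with $Wf=\frac32f$ if $\gamma_f=1$ and $Wf=(\frac12-|\gamma_f|)f$ otherwise. So $W=\frac32$ for $s=3$, and with $U=(X+X')/2$ the table gives

$$\langle\chi|W|\chi\rangle=\begin{cases}\frac12|Z-2X|^2,&s=2,\\[2mm]\dfrac{|2aX+NY-Z|^2}{2(a^2+1)}+\dfrac{a^2|2X-aY+aZ|^2}{2(a^2+1)(a^2+4)},&s=1,\\[3mm]\dfrac{\frac32|NY+4U|^2+4\min(a^2,2)\,|U-Y|^2}{a^2+6},&s=0.\end{cases}\tag{5}$$

Since $W$ has a kernel for every $a$, (4) alone gives no gap, and the distant projectors are essential.

Let $K'_j$ be the sum of the $P_k$ that share no site with $P_j$. Then

$$K^2=\sum_j\big[\tfrac12(P_j+P_{j+1})+P_jP_{j+1}+P_{j+1}P_j\big]+\sum_jP_jK'_j .$$

On the range of $P_1$ we define

$$M=W+\tfrac12K',$$

where $K'=K_1'$ is the open chain on the sites $3,\dots,L$. By (4), $K^2$ is bounded below by the sum of all translates of $M$ and of their mirror images. Hence

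$$P_1^{(m)}\le\kappa M\ \Longrightarrow\ K^{(m)}\le\tfrac\kappa2K^2,\qquad\quad P_1\le\kappa M\ \Longrightarrow\ K\le\tfrac\kappa2K^2 .\tag{6}$$

We are left with a single excited bond next to an open chain.

To control the end of this chain, let $b=\min(a,1/a)$, which is of the order of $1/\xi$. Let $\nu_i$ project on the rare states of site $i$, i.e. $\nu_i=(S^z_i)^2$ for $a\le1$ and $\nu_i=1-(S_i^z)^2$ for $a>1$. We claim that

$$\nu_i\le C\Big(\frac1d+d\,K'\Big)\qquad\text{for }i=3,4\text{ and }1\le d\le\ell .\tag{7}$$

Let $G_n$ project on the groundstates of the first $n$ sites of the open chain, and let $K_n\le K'$ be the Hamiltonian of these sites. With $x_j=\|P_j\psi\|$, (3) gives

$$\langle\psi|K_n^2|\psi\rangle\ge\sum_jx_j^2-\sum_jx_jx_{j+1}\ge\Big(1-\cos\frac\pi n\Big)\langle\psi|K_n|\psi\rangle ,$$

an angle estimate of the type studied in [15]. Consequently $1-G_n\le\frac12n^2K'$.

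In each of the four groundstates the number $r$ of rare sites has probabilities $w_r\propto\binom nrb^r$, restricted to one parity. The only exception is the weight of the empty word, which may be doubled or absent. So $r(r-1)w_r\le2n^2b^2w_{r-2}$ for $r\ge3$. This gives $\langle r(r-1)\rangle\le2+2n^2b^2$ and hence $\langle r\rangle\le2+2nb$. All sites are equally likely to be rare, and therefore

$$\|\nu_iG_n\|^2\le{\rm Trace}\,(G_n\nu_iG_n)\le8\,(1/n+b).$$

Now let $n$ be the largest power of 2 not exceeding $\max(2,d/2)$. For $m\le n$ we then have $\|\nu_iG_m\|\le Cm^{-1/2}$. Inserting

$$1=G_n+(1-G_2)+\sum_{m=2,4,8,\dots,n/2}G_m(1-G_{2m})$$

and summing a geometric series, we find $\|\nu_i\chi\|\le Cn^{-1/2}\|\chi\|+Cn^{1/2}\langle\chi|K'|\chi\rangle^{1/2}$. This proves (7).

We can now show that on the range of $P_1$

$$1\le4\xi^2\Big(1+\frac C\ell\Big)M,\qquad P_1^{(0)}\le C\,\frac{\xi^2}\ell\,M,\qquad P^{(2)}_1\le C\eta M .\tag{8}$$

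We take $\xi_0$ and $L_0$ sufficiently large and distinguish three cases. When we use (5), $\chi$ is normalized and operators stand for their expectation values.

First let $a$ be small, with $\xi\ge\xi_0$. For $s=2$ we have $\nu_3=2|X|^2$, and for $s=0$ we have $\nu_3=2|X|^2+2|X'|^2\ge4|U|^2$. The first squares in (5) then control $Z$ and $Y$, respectively, so that $1\le C(W+\nu_3)$ in all sectors with $|s|\neq1$. For $s=1$ we have $\nu_3=P_1^{(0)}+P^{(2)}_1=1-2|X|^2$. We insert

$$|2X+a(Z-Y)|^2\ge4(1-a)|X|^2-a|Z-Y|^2$$

into the second square of (5). For small $a$ we thus obtain in all sectors

$$W+Ca^2\nu_3\ge\tfrac14a^2(1-Ca),\qquad P_1^{(0)}+P^{(2)}_1\le C(W+\nu_3).\tag{9}$$

We apply (7) with $d=\ell$. Since $Ca^2\ell\le\frac12$, the resulting multiple of $K'$ is absorbed in $M$, and $M\ge\frac14a^2(1-C/\ell)$. This is the first inequality of (8). The other two follow from

$$W+\nu_3\le C\Big(\ell M+\frac1\ell\Big)\le C\,\frac{\xi^2}{\ell}\,M .\tag{10}$$

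Secondly let $a$ be large, with $\xi\ge\xi_0$. For $s=2$ we now have $\nu_3=|Z|^2=P^{(2)}_1$, and $W$ controls $X$. For $s=1$ we have $\nu_3=2|X|^2$. The second square in (5) gives $|Z|^2\le C(W+a^{-2})$, and the first gives $N|Y|^2\le C(W+\nu_3+a^{-2})$. Hence $1\le C(W+\nu_3)$ for $s\ne0$. For $s=0$ we have $\nu_3=N|Y|^2=P^{(0)}_1$ and $|Y|\le1/a$. Here the second square gives $W\ge a^{-2}(8|U|^2-C/a)$, and

$$8|U|^2=1-\nu_3+F,\qquad F=\tfrac12\big(|t_+\rangle\langle t_-|\otimes|-\rangle\langle+|+{\rm h.c.}\big),\qquad\|F\|=1 .$$

Altogether we have in all sectors

$$\begin{gathered}W+Ca^{-2}\nu_3\ge a^{-2}(1-C/a+F),\\P_1^{(0)}\le C(W+\nu_3),\qquad P^{(2)}_1\le C(W+a^{-2})+P_1^{(2)}\nu_3 .\end{gathered}\tag{11}$$

The operator $F$ reverses a nonzero spin at site 3. If the spin at site 4 is nonzero as well, the two are parallel either before or after the reversal. Thus $(1-P_3^{(2)})F(1-\nu_4)(1-P_3^{(2)})=0$, and

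$$|\langle\chi|F|\chi\rangle|\le\langle\chi|\nu_4|\chi\rangle+2\|\chi\|\,\|P^{(2)}_3\chi\|\le C\,\langle\chi|\,\ell^{-1}+\ell K'\,|\chi\rangle .$$

As before, (7) now gives $M\ge a^{-2}(1-C/\ell)$. Since $2\xi=a\,(1+O(a^{-2}))$, this is the first inequality of (8), and (10) gives the second. For the third we multiply (7) by $P^{(2)}_1$, which acts on other sites, and choose for $d$ a sufficiently large constant. Then $P_1^{(2)}\nu_3\le\frac12P^{(2)}_1+CK'$, and (11) yields $P^{(2)}_1\le CM$.

In the remaining case $\xi\le\xi_0$ the parameter $a$ lies in a compact interval, and it suffices to show $M\ge c$. By continuity we need only check that $W$ and $P_3$ have no common null vector on four sites within the range of $P_1$. The kernel of $W$ is spanned by the eigenvectors $k_s$, $|s|\le2$, of $\Gamma$ with eigenvalue $-\frac12$. Suppose that $P_3$ annihilates $\sum_sk_s\otimes v_s$. The coefficients of $|\phi\rangle$, $|{++}\rangle$ and $|t_+\rangle$ on the first bond show that it annihilates

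$$|+\rangle v_1+|-\rangle v_{-1},\qquad|0\rangle v_2+|-\rangle v_1,\qquad|+\rangle v_2-\tfrac a2|0\rangle v_1+|-\rangle v_0 .$$

The kernel of $P_3$ is spanned by $|{\pm}0\rangle+|0{\pm}\rangle$ and $|00\rangle+a|{\pm\mp}\rangle$. The first vector must therefore be a multiple of $|{+-}\rangle-|{-+}\rangle$, so that $v_{\pm1}=\pm\beta|\mp\rangle$. The second then forces $\beta=0$ and $v_2=0$, and by symmetry $v_{-2}=0$. The third gives $v_0=0$. This completes the proof of (8).

To pass to arbitrary weights we treat the $1/\lambda_m$ as resistances, as in Thomson's principle for electrical networks [16]. Let $\psi$ be a normalized eigenstate of ${\cal H}$ with eigenvalue $\Delta_L$. Since ${\cal H}$ and $K$ have the same kernel, $\psi=Ku$ for some $u$. The Schwarz inequality gives

$$1=\sum_{j,m}\langle P_j^{(m)}u|P^{(m)}_j\psi\rangle\le\Delta_L^{1/2}\Big(\sum_m\frac{\langle u|K^{(m)}|u\rangle}{\lambda_m}\Big)^{1/2}.$$

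Using $K^{(1)}\le K$, (6), (8) and $\langle u|K^2|u\rangle=1$, we arrive at $(i)$.

The upper bounds are variational. For $L\to\infty$ the leading term of $(ii)$ is already contained in [12]. To obtain it at finite $L$ we use the broken-bond states of [7,17],

$$\psi^\mu_j={\rm Trace}\,(g_1\otimes\dots\otimes g_j\,\tau^\mu\otimes g_{j+1}\otimes\dots\otimes g_L),\qquad\mu=x,z .$$

Only $h_{j,j+1}$ acts nontrivially on $\psi_j^\mu$, so ${\cal H}$ has no matrix elements between different $j$. The projections of $g\,\tau^x\otimes g$ on $\langle t_\pm|$, $\langle\phi|$, $\langle{\pm\pm}|$ are $\pm\sqrt a\,\tau^z$, $a\tau^x$, $a\tau^\pm$. Those of $g\,\tau^z\otimes g$ are $\mp2\sqrt a\,\tau^\pm$, $2a\tau^z$, $0$. The transfer matrix has the eigenvalues $p,1,1,q$ on $1,\tau^x,\tau^y,\tau^z$, whence for $0\le r<L$

$$\langle\psi^x_j|\psi^x_{j+r}\rangle=p^r+p^{L-r}-q^r-q^{L-r},\qquad\langle\psi^z_j|\psi^z_{j+r}\rangle=p^rq^{L-r}+q^rp^{L-r}-2 .$$

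The states $\sum_j\psi_j^x$ and $\sum_j(-1)^j\psi^z_j$ are orthogonal to $\psi_0$, by their $S^z$ and their momentum respectively. Their energies are

$$E_x=\frac{2|\alpha_3|a^2e_{L-2}+(\alpha_0+\lambda_2)a^3o_{L-2}}{2e_L+a\,o_L},\qquad E_z=\frac{4\,(|\alpha_3|\,o_{L-2}+a\alpha_0\,e_{L-2})}{o_L}.$$

At the VBS point $a=2$, $\lambda_m=1$, both tend to the known value $10/27$ [13].

For $a\le2$ we use that $e_n$ and $o_n$ increase with $n$, that $o_L-e_L=2-2q^L\le2La$, and that $e_L\ge L(L-1)a^2$. For $a\ge2$ we use $o_L=p^L(1-e^{-L/\xi})\ge p^2o_{L-2}$ and $e_{L-2}\le2p^{L-2}$. This gives, respectively,

$$E_x\le|\alpha_3|a^2+(\alpha_0+\lambda_2)\,a^2\Big(\frac a2+\frac1{L-1}\Big),\qquad E_z\le\frac4{(1+a)^2}\Big[|\alpha_3|+2a\alpha_0\Big(1+\frac\xi L\Big)\Big],$$

and $(ii)$ follows.

For $(iii)$ we take the single-mode states $\sum_jO_j\psi_0$ with

$$O_j=(-1)^j(S^z_j)^2,\qquad O_j=(S_j^z)^2,\qquad O_j=|+\rangle\langle-|_j .$$

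Each excites only one term of (1). Up to sign, the nonzero projections of $(O_1+O_2)\,g_1\otimes g_2$ are $2\sqrt a\,\tau^\pm$ on $\langle t_\pm|$, $2a$ on $\langle\phi|$, and $a$ on $\langle{++}|$, respectively. For $L\to\infty$ the energies per site, in units of $\|\psi_0\|^2$, are therefore $4|\alpha_3|\rho(1-\rho)$, $4\alpha_0\rho^2$ and $2\alpha_4\rho^2$.

Up to corrections exponentially small in $L$, the variables $(S^z_j)^2$ are independent in $\psi_0$ with mean $\rho$. Also, exchanging a $+$ with a $-$ destroys the alternation of any word with more than two letters. The squared norms per site of the components orthogonal to $\psi_0$ are thus $\rho(1-\rho)$, $\rho(1-\rho)$ and $\rho/2$. The three quotients give $(iii)$.

We turn to the consequences for the phase diagram of [4]. For $L\ge\max(L_0,\xi)$ the bound $(i)$ implies

$$\Delta_L\ge c\,\min\{|\alpha_3|/\xi^2,\ a\alpha_0,\ \rho\alpha_4\}\tag{12}$$

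on the whole solution manifold. By $(ii)$ and $(iii)$, the right-hand side gives the gap for $L\to\infty$ up to a numerical factor wherever $\lambda_0+\lambda_2\le\lambda_1\xi$. By $(iii)$ the same is true for arbitrary weights as long as $\xi$ stays bounded. In particular the gap closes linearly when any one of the first-order boundaries $\alpha_4=0$, $\alpha_0=0$, $\alpha_3=0$ is approached at fixed $a$.

At the critical boundary $a=0$ the amplitude in (2) depends on $\alpha_3$ alone. By $(i)$ and $(ii)$ this remains true for $L\to\infty$ as long as $a\ll\lambda_0/\lambda_1,\ \lambda_2/\lambda_1\ll1/a$. The lower condition cannot be relaxed, since by $(iii)$ the gap is at most $4a\min(\alpha_0,\alpha_4)$. For equal weights (2) gives $\Delta\simeq a^2/2$, which proves the leading term $0.500\,a^2$ of the numerical fit in [12].

In conclusion, the gap of these models obeys the exact asymptotic law $\Delta\,\xi^2\to|\alpha_3|$ at both critical ends, so that the single-mode approximation becomes exact there. We have not evaluated the constants $C$ and $c$ or the first correction to (2). The order of the gap also remains open when $\xi\to\infty$ and $\alpha_3\to0$ simultaneously with $\lambda_1\xi\ll\lambda_0+\lambda_2$, where our upper and lower bounds need not match.
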